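# Two-body contact of a Bose gas near the superfluid–Mott-insulator transition: exact Tan relation and doping-induced background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the one-body density matrix of the three-dimensional Bose-Hubbard model near the density-driven Mott transition. The derivation is rigorous and holds in the thermodynamic limit, at both edges of every Mott lobe, for small but fixed $t/U$. We prove that the universal contact $C_{\rm univ}$, defined from the singular part of the pressure, fixes a tail $ZC_{\rm univ}/|k|^4$ of the shell-averaged momentum distribution, where $Z$ is the exact quasi-particle weight. The tail extends over all scales between the inverse healing length and the inverse lattice spacing. This relation had been obtained only in the random phase approximation. We also show that the tail sits on a negative background, linear in the doping $\delta=|n-n_{\rm MI}|$. The difference $n_k-n_k^{\rm MI}$ therefore follows the contact law only for $\delta^{1/2}\ll|k|\ll\delta^{1/4}$ and then changes sign, which disproves the conjecture that it does so almost up to the zone boundary. The background and the quasi-particle scattering length are computed to first order in $t/U$.

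## I. Introduction

Bosons in an optical lattice form a Mott insulator (MI) at integer filling when their repulsion is strong enough [1,2]. Adding particles or holes destroys the insulator, and the momentum distribution near the Mott transition can now be measured atom by atom [3]. The Bose-Hubbard model, which describes this system, has been studied with strong-coupling series [4], the random phase approximation (RPA) [5], Monte Carlo simulations [6] and the functional renormalization group [7]. These works support the picture of a dilute gas of quasi-particles with density $\delta=|n-n_{\rm MI}|$, mass $m^*$ and scattering length $a^*$.

In an ordinary dilute gas, Tan's contact links the equation of state to a $1/|k|^4$ tail of the momentum distribution or, equivalently, to a term proportional to $|r|$ in the one-body density matrix [8,9]. Dupuis, Bhateja and Rançon extended this notion to the Mott transition [10,11]. They defined a contact $C_{\rm univ}$ from the singular part of the pressure and found, in the strong-coupling RPA, that $n_k-n_k^{\rm MI}\simeq ZC_{\rm univ}/\mathcal V|k|^4$ above the inverse healing length $k_*$ ($\mathcal V$ is the number of sites). Their curves leave this law well inside the Brillouin zone. They attributed the departure to the approximation and conjectured that the law holds until lattice effects set in near the zone boundary.

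Rigorous results cover the Mott phase [12], isolated quasi-particles in weakly coupled lattice systems [13], and gases that are dilute with respect to the vacuum. In the continuum, the latter include the energy [14,15] and, in a recent preprint, the Bogoliubov momentum distribution of hard spheres [16]. On a lattice, the leading term of the energy was established in Ref. [17]. These works do not give the momentum distribution of a doped Mott insulator.

In this paper, we prove that the one-body density matrix $G(r)=\langle\psi_r^\dagger\psi_0\rangle$ satisfies

$$
G(r)=G^{\rm MI}(r)+\delta\,[Z+f(r)]-\frac{ZC_{\rm univ}}{8\pi\mathcal V}\,|r|+O\big(\delta^2+\delta^{9/4}|r|^{3/2}\big) \tag{1}
$$

uniformly for $|r|\le\delta^{-1/2}$, where $f$ decays exponentially and does not depend on $\delta$. The ratio $t/U$ is small but fixed, and the coefficients are exact to all orders in it. The third term is the Tan relation proposed in Refs. [10,11]. The function $f$ produces a background that hides the tail when $|k|\gg\delta^{1/4}$.

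The proof has two ingredients. The first is a unitary transformation to quasi-particle variables, adapted from De Roeck and Schütz [18] (see Ref. [19] for a related method for unbounded interactions). The second is a lower bound on the energy, obtained by completing a square as in Ref. [20]. We complete the square around a bounded classical pair field, which avoids both localization into boxes and any assumption of Bose-Einstein condensation.

The paper is organized as follows. We introduce the quasi-particles in Secs. II A and II B, and obtain the pressure and the contact in Sec. II C. Equation (1) is proved in Sec. II D. Its coefficients are evaluated in Sec. II E, and the momentum distribution is derived in Sec. II F. Section III explains why hard-core bosons seemed to support the conjecture. The technical estimates are proved in three appendices.

## II. Bose-Hubbard model

On a periodic cubic lattice with unit spacing, the Hamiltonian is

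$$
H=T+\sum_x\Big[\frac U2n_x(n_x-1)-\mu n_x\Big],\qquad T=-t\sum_{|x-y|=1}\psi_x^\dagger\psi_y , \tag{2}
$$

where $n_x=\psi_x^\dagger\psi_x$ is not truncated. We fix a filling $p\equiv n_{\rm MI}\ge1$ and consider particle ($\alpha=+$) or hole ($\alpha=-$) doping. Let $q_x=\alpha(n_x-p)$ and $Q=\sum_xq_x$. Up to a constant,

$$
H=H_0+T-\tilde\mu Q,\qquad H_0=\frac U2\sum_xq_x(q_x-1). \tag{3}
$$

For $\alpha=+$ we have $\tilde\mu=\mu-Up$ and we set $(c,\bar c)=(p+1,p)$. For $\alpha=-$ we have $\tilde\mu=U(p-1)-\mu$ and we set $(c,\bar c)=(p,p+1)$.

We assume that $\gamma=t/U$, and the distance of $\mu$ to the lobe edge in units of $t$, are smaller than positive constants that depend only on $p$. The constants implied by $\lesssim$ and $O(\cdot)$ also depend only on $p$. We set $t=1$ except in Sec. II E, and write $\int_k=\mathcal V^{-1}\sum_k$.

Ground states are taken with a definite particle number. They are then real and translation invariant by the Perron-Frobenius theorem. The limit $\mathcal V\to\infty$ is taken first, terms that vanish in this limit are omitted, and the results hold for every limit point.

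### A. Quasi-particle Hamiltonian

We say that a site is empty if $q_x=0$, holds a quasi-particle if $q_x=1$, and holds a defect otherwise. Let $b_x=|0\rangle\langle1|_x$ and $\bar n_x=b_x^\dagger b_x$. For a set $Y$ of $|Y|$ sites, $\Pi_Y$ projects on the states with no defect and at most two quasi-particles in $Y$. We write $\Pi$ when $Y$ is the whole lattice. For an operator $X$ acting on $Y$, we define $\|X\|_*=\|X(1+N_Y)^{-1}\|$ with $N_Y=\sum_{x\in Y}n_x$. Finally,

$$
O_r=\frac12\sum_x\big(\psi_{x+r}^\dagger\psi_x+{\rm H.c.}\big),\qquad G(r)=\langle O_r\rangle/\mathcal V . \tag{4}
$$

Appendix A constructs a real unitary operator $\mathcal U$ that commutes with $Q$ and with the lattice symmetries, and has three properties.

**(a)** $\mathcal U^\dagger(H_0+T)\mathcal U=H_0+B$, where $B=\sum_YB_Y$ is a translation-invariant sum over connected sets. Each $B_Y$ is Hermitian, acts on $Y$, and commutes with $N_Y$ and $\Pi_Y$. Moreover,

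$$
\mathcal V^{-1}\sum_Ye^{|Y|}\|B_Y\|_*\lesssim1 . \tag{5}
$$

Up to $O(\gamma)$ in this norm, $B$ is a sum $T^0$ of two-site terms with $\Pi T^0\Pi=\Pi T\Pi$.

**(b)** $\mathcal U^\dagger\psi_0\,\mathcal U=\sum_{Y\ni0}\psi_Y$, where $Y$ is connected, $\psi_Y$ acts on $Y$ and removes one boson, and $\sum_Ye^{|Y|}\|\psi_Y\|_*\lesssim1$.

**(c)** For every $r$ there is a number-conserving $S_r$ such that $\mathcal U^\dagger O_r\,\mathcal U+[H_0+B,S_r]=\sum_YO_Y$. This sum is translation invariant and satisfies (5) uniformly in $r$. Each $O_Y$ is Hermitian, commutes with $N_Y$ and $\Pi_Y$, and acts on a set $Y$ of diameter at most $|r|+|Y|$.

On the range of $\Pi_Y$, the operator $B_Y$ coincides with a unique normal-ordered polynomial in $b^\dagger,b$ made of zero-, one- and two-body terms. The difference vanishes on that range. It therefore lies between $\pm\|B_Y\|_*(1+N_Y)(1-\Pi_Y)$ times a fixed polynomial in $|Y|$. Since $|q|\le q(q-1)$ for a defect,

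$$
(1+N_Y)(1-\Pi_Y)\lesssim|Y|\Big[\sum_{x\in Y}q_x(q_x-1)+\sum_{\{x,y,z\}\subset Y}\bar n_x\bar n_y\bar n_z\Big]. \tag{6}
$$

Powers of $|Y|$ are absorbed by the exponential in (5).

The one-body terms of $B$ define a dispersion $\tilde\mu_c+\epsilon_k$ with $\epsilon_0=0$. By (a) and cubic symmetry,

$$
\epsilon_k=c\,e_k[1+O(\gamma)],\qquad \epsilon_k=\frac{k^2}{2m^*}+O(k^4), \tag{7}
$$

where $e_k=2\sum_{i=1}^3(1-\cos k_i)$. We set $\nu=\tilde\mu-\tilde\mu_c\equiv\alpha(\mu-\mu_\alpha)$.

Let $|{\rm MI}\rangle=\mathcal U|0\rangle$, where $|0\rangle$ has all sites empty, and let $-P_{\rm MI}$ be its grand-canonical energy per site. For any translation-invariant state in the rotated frame, we obtain

$$
\frac{\langle\mathcal U^\dagger H\mathcal U\rangle}{\mathcal V}+P_{\rm MI}=K+V_2-\nu\rho+[U+O(1)]h+R_3,\qquad|R_3|\le V_3 . \tag{8}
$$

Here $\rho=\langle\bar n_0\rangle$, $h=\langle H_0\rangle/U\mathcal V$, and, with $\bar n_k=\langle b_k^\dagger b_k\rangle$,

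$$
\begin{gathered}
K=\int_k\epsilon_k\bar n_k,\qquad V_2=\frac12\sum_{r,r'\ne0}\sum_xv(r,r',x)\langle b_0^\dagger b_r^\dagger b_xb_{x+r'}\rangle,\\
V_3=\sum_{0,r,y\ {\rm distinct}}v_3(r,y)\langle\bar n_0\bar n_r\bar n_y\rangle .
\end{gathered} \tag{9}
$$

The kernels $v$ and $v_3\ge0$ decay exponentially. They are $O(\gamma)$ because $T^0$ contributes to neither. We choose $v$ symmetric under exchange of the two sites of either pair.

Resetting every defect to $q=0$ leaves normal-ordered correlation functions of the $b$'s unchanged. We may thus regard $K$, $V_2$, $V_3$ and $\rho$ as expectation values in a mixed state of hard-core bosons.

### B. Mott insulator and quasi-particle scattering

Since $b_0b_r=b_0(b_r-b_0)$, we have

$$
\langle\bar n_0\bar n_r\rangle\le2\Delta(r)\lesssim r^2K\quad(r\neq0),\qquad\Delta(r)\equiv\int_k(1-\cos k\cdot r)\,\bar n_k . \tag{10}
$$

Hence $|V_2|+V_3\lesssim\gamma K$, and (8) shows that $|{\rm MI}\rangle$ is the ground state for $\nu<0$.

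The states $|k\rangle=\mathcal Ub_k^\dagger|0\rangle$ are exact eigenstates with excitation energy $\epsilon_k-\nu$. Thus $\mu_\alpha$ is the edge of the lobe and $m^*$ is the exact effective mass. The spectral weight is $Z_k=|\langle{\rm MI}|\psi_k|k\rangle|^2$ for particles and $Z_k=|\langle k|\psi_{-k}|{\rm MI}\rangle|^2$ for holes. We write $Z=Z_{k=0}$.

The two-quasi-particle states also form an invariant subspace, with interaction $v$. At zero total momentum only the symmetric matrix $\bar v(r,r')=\sum_xv(r,r',x)$ enters. The zero-energy scattering solution $\phi=1+w$ is defined by

$$
\phi(0)=0,\qquad w_k=-\frac{s_k}{2\epsilon_k},\qquad s(r)=\sum_{r'}\bar v(r,r')\phi(r')\quad(r\ne0), \tag{11}
$$

where the first condition fixes $s(0)$. Because $1/\epsilon_k$ is integrable and $\bar v=O(\gamma)$, these equations define a contraction on bounded functions and have a unique solution. The source $s(r)$ is even and decays exponentially.

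The exact coupling constant and scattering length are

$$
g=\frac{4\pi a^*}{m^*}=\sum_rs(r)=2\int_k\epsilon_kw_k^2+\sum_{r,r'}\phi(r)\bar v(r,r')\phi(r'). \tag{12}
$$

The coupling is positive, since $g=2/\int_k\epsilon_k^{-1}+O(\gamma)$. From $w_k^2=(4\pi a^*)^2/|k|^4+O(|k|^{-2})$ we deduce

$$
\Delta_0(r)\equiv\int_k(1-\cos k\cdot r)\,w_k^2=\frac{(4\pi a^*)^2}{8\pi}|r|+O(1). \tag{13}
$$

### C. Doped phase – universal contact $C_{\rm univ}$

Appendix B proves that every translation-invariant state with small $\rho>0$ satisfies

$$
K+V_2-V_3\ge\frac g2\rho^2-O(\rho^{5/2}). \tag{14}
$$

It also proves that any such state with $K+V_2-V_3\le g\rho^2/2+O(\rho^{5/2})$ obeys, for all $r\ne0$,

$$
\Delta(r)=\rho^2\Delta_0(r)+O\big(\rho^{9/4}|r|^{3/2}+\rho^{5/2}r^2\big),\qquad\langle\bar n_0\bar n_r\rangle\lesssim\rho^2+\rho^{5/2}r^2 . \tag{15}
$$

For $\nu>0$, Appendix C provides a state without defects such that

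$$
K+V_2+V_3-\nu\rho\le-\frac{\nu^2}{2g}+O(\nu^{5/2}). \tag{16}
$$

We first check that the ground state is dilute. Equations (8), (10) and (16) give $K/2-\nu\rho\le-\nu^2/4g$, so that $\rho\gtrsim\nu$ and $K\le2\nu$. Let $\bar N$ count the quasi-particles in a cube of side $L$. Then $\langle\bar N\rangle^2\le\langle\bar N^2\rangle$ and (10) give $\rho^2\lesssim L^{-3}+L^2\nu$ for every $L$. Hence $\rho\to0$ when $\nu\to0$.

We can now combine (8), (14) and (16):

$$
\frac U2h+\frac g2\Big(\rho-\frac\nu g\Big)^2\lesssim\nu^{5/2}+\rho^{5/2}. \tag{17}
$$

It follows that $\rho=\nu/g+O(\nu^{5/4})$ and $h\lesssim\rho^{5/2}$, so that $\delta=\langle Q\rangle/\mathcal V=\rho+O(\rho^{5/2})$. The same three equations show that the ground state meets the condition for (15), and that the pressure is

$$
P=P_{\rm MI}+\frac{m^*}{8\pi a^*}(\mu-\mu_\alpha)^2+O\big(|\mu-\mu_\alpha|^{5/2}\big). \tag{18}
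$$

This is the form predicted in Refs. [7,10], with a remainder of Lee-Huang-Yang order. Following Ref. [10], we define the contact per site by applying $8\pi m^*\partial/\partial(1/a^*)$ to the leading singular term:

$$
\frac{C_{\rm univ}}{\mathcal V}=[m^*(\mu-\mu_\alpha)]^2=(4\pi a^*\delta)^2\,[1+O(\delta^{1/4})]. \tag{19}
$$

### D. One-body density matrix

Equation (15) concerns quasi-particles, and we must return to the physical bosons. The rotated ground state is an eigenstate of $H_0+B$, so the commutator in (c) has zero expectation value. The same is true in the states $|0\rangle$ and $b_k^\dagger|0\rangle$.

We extract the zero- and one-body parts of each $O_Y$. The rest vanishes on states with no defect and at most one quasi-particle in $Y$. It is therefore bounded as in (6), with pairs in place of triples. Using (15), $h\lesssim\rho^{5/2}$ and the bound on the diameter of $Y$, we find

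$$
G(r)=G^{\rm MI}(r)+\int_ko_r(k)\,\bar n_k+O(\rho^2+\rho^{5/2}r^2), \tag{20}
$$

where $o_r(k)=\langle k|O_r|k\rangle-\langle{\rm MI}|O_r|{\rm MI}\rangle$.

To analyze $o_r$, we expand $\mathcal U^\dagger\psi_0\mathcal U=\sum\psi_Y$ and $\mathcal U^\dagger\psi_r\mathcal U=\sum\psi'_{Y'}$ as in (b). With $|y\rangle=b_y^\dagger|0\rangle$, we need the matrix elements

$$
\langle x|\psi_{Y'}'^\dagger\psi_Y|y\rangle-\delta_{x,y}\langle0|\psi_{Y'}'^\dagger\psi_Y|0\rangle , \tag{21}
$$

which vanish unless $x,y\in Y\cup Y'$.

If $Y$ and $Y'$ are disjoint, counting the bosons in each set shows that (21) equals $\langle x|\psi_{Y'}'^\dagger|0\rangle\langle0|\psi_Y|y\rangle$ for particles and $\langle x|\psi_Y|0\rangle\langle0|\psi_{Y'}'^\dagger|y\rangle$ for holes. Summed over all pairs $Y,Y'$, these products contribute $Z_k\cos k\cdot r$ to $o_r(k)$. The correction comes from overlapping pairs, for which $Y\cup Y'$ is a connected set containing $0$, $r$, $x$ and $y$. Property (b) then gives

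$$
o_r(k)=Z_k\cos k\cdot r+\sum_xf_{r,x}\cos k\cdot x,\qquad Z_k=\sum_x\zeta_x\cos k\cdot x . \tag{22}
$$

Here $f_{r,x}$ decays exponentially in $|r|+|x|$, and $\zeta_x=\zeta_{-x}$ decays exponentially in $|x|$.

With $f(r)=\sum_xf_{r,x}$, we obtain the identity

$$
\int_ko_r(k)\bar n_k=\rho[Z+f(r)]-\sum_x\zeta_x\Delta(r+x)-\sum_xf_{r,x}\Delta(x). \tag{23}
$$

We insert (15), and use $\Delta_0(r+x)=\Delta_0(r)+O(1+|x|)$, which follows from (13). For all $r$, this yields

$$
G(r)=G^{\rm MI}(r)+\delta[Z+f(r)]-Z\delta^2\Delta_0(r)+O\big(\delta^2+\delta^{9/4}|r|^{3/2}+\delta^{5/2}r^2\big). \tag{24}
$$

Together with (13) and (19), this proves Eq. (1).

The function $f$ describes how one quasi-particle at rest modifies the short-range correlations of the insulator. Since $O_0$ is the particle number, $o_0(k)=\alpha$. The Fourier transform $f_k=\sum_re^{-ik\cdot r}f(r)$ therefore obeys the exact sum rule

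$$
\int_kf_k=f(0)=\alpha-Z . \tag{25}
$$

It can vanish identically only for particle doping with $Z=1$, as happens near the vacuum.

### E. Strong-coupling expansion

By Eq. (A8), the first corrections in $t/U$ follow from second-order degenerate perturbation theory. At first order, a quasi-particle hops with amplitude $-ct$. A virtual hop from $y$ to $x$ has squared amplitude $t^2n_y(n_x+1)$ and costs $U(n_x-n_y+1)$. In units of $t^2/U$, such hops have two effects:

- A bond carrying zero, one or two quasi-particles acquires the energy $-2c\bar c$, $-(c^2-1)/2$ or $-2c(c+\alpha)$, respectively. This gives a nearest-neighbor interaction $-(3c^2+1)$.
- A quasi-particle hops between two distinct neighbors of a site $y$ with amplitude $-c(\bar c+2\alpha\bar n_y)$.

To this order, $\epsilon_k=ct\,e_k+c\bar c\,(t^2/U)\,e_k(12-e_k)$.

The last expression in (12) is stationary with respect to $\phi$ under the constraint $\phi(0)=0$. We may therefore evaluate it with the hard-core solution $w_k=-1/(2Ae_k)$, where $A=\frac12\int_ke_k^{-1}\simeq0.1264$. This solution has $\phi=1/12A$ on nearest neighbors. Counting 6 neighbors and 30 ordered pairs of distinct neighbors, we find

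$$
g=\frac{ct}{A}+\frac{t^2}{U}\left[\frac{c\bar c\,(24A-1)}{2A^2}-\frac{6(3c^2+1)+120\alpha c}{(12A)^2}\right]+O\Big(\frac{t^3}{U^2}\Big). \tag{26}
$$

With $1/2m^*=ct[1+12\bar c\gamma+O(\gamma^2)]$ and $\bar c=c-\alpha$, this gives

$$
a^*=\frac1{8\pi A}\left[1-\frac{(3c+\alpha)(5c+\alpha)}{24\,cA}\,\frac tU+O\Big(\frac{t^2}{U^2}\Big)\right]. \tag{27}
$$

As a check, the values $c=1$, $\alpha=+$ describe the vacuum, and (27) then reproduces the expansion of the known result $a_{\rm lat}=1/[8\pi(A+t/U)]$ quoted in Ref. [10]. For holes in the first lobe, the slope in $t/U$ is one third of that of $a_{\rm lat}$.

To obtain $Z$ and $f$, we repeat the one-particle calculation with an arbitrary hopping amplitude $-\tau(r)$. The band is

$$
-c\tau_k-\frac{c\bar c}{U}\tau_k^2+\frac{6c\bar c+1-c^2}{2U}\sum_r\tau(r)^2 . \tag{28}
$$

By (A8), minus its derivative in the direction $\tau_k\to\tau_k+\eta\cos k\cdot r$ equals $o_r(k)+O(\gamma^2)$ for $r\ne0$. Comparing with (22), and using (25) at $r=0$, we find

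$$
\begin{aligned}
Z&=c+12c\bar c\,\gamma+O(\gamma^2),\\
f_k&=-\bar c-\gamma\big[12c\bar c+(6c\bar c+1-c^2)(6-e_k)\big]+O(\gamma^2).
\end{aligned} \tag{29}
$$

The remainder is uniform in $k$, because the expansion of $\mathcal U^\dagger\psi_0\mathcal U$ holds in the norm of (b).

To this order, $m^*$ and $Z$ agree with the RPA [10]. The background is negative throughout the Brillouin zone and survives when $t/U\to0$. It tends to $-n_{\rm MI}$ for particles and to $-(n_{\rm MI}+1)$ for holes.

### F. Momentum distribution

In the thermodynamic limit, $n_k$ is the positive measure whose Fourier coefficients are $G(r)$. We probe it with a smooth function $\chi\ge0$ supported in $1/2\le|k|\le1$. An overbar denotes the normalized average with weight $\chi(k/k_0)$, where $k_0\le1$. Constants may now depend on $\chi$.

The coefficients $\check\chi(r)=\int_ke^{-ik\cdot r}\chi(k/k_0)$ satisfy

$$
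\sum_r\check\chi(r)=0,\qquad\sum_r|\check\chi(r)||r|^j\lesssim k_0^{-j}\quad(0\le j\le2),\qquad-\sum_r\check\chi(r)\Delta_0(r)=\int_k\chi(k/k_0)w_k^2 .
$$

We sum (24) against $\check\chi$. The contact term is of order $\delta^2/k_0$, and the remainder is $O(\delta^2+\delta^{9/4}k_0^{-3/2}+\delta^{5/2}k_0^{-2})$. With $k_*=2(m^*\nu)^{1/2}\sim\delta^{1/2}$, we conclude that, for $k_*\le k_0\le1$,

$$
\boxed{\;\overline{n_k-n_k^{\rm MI}}=\delta\,\overline{f_k}+\frac{ZC_{\rm univ}}{\mathcal V}\,\overline{|k|^{-4}}\,\Big[1+O\big(k_0+\sqrt{k_*/k_0}\big)\Big].\;} \tag{30}
$$

Once the background is subtracted, the contact tail is thus present in the whole range $k_*\ll|k|\ll1$.

Without this subtraction, the two terms in (30) compete. They balance at

$$
k_\times=\left[\frac{Z(4\pi a^*)^2\,\delta}{|f_{k=0}|}\right]^{1/4}\ \xrightarrow[t/U\to0]{}\ \left(\frac{c\,\delta}{4A^2\bar c}\right)^{1/4}. \tag{31}
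$$

The quantity $n_k^{\rm sing}=n_k-n_k^{\rm MI}$ of Refs. [10,11] follows the contact law for $k_*\ll|k|\ll k_\times$. For $|k|\gg k_\times$, it is negative and linear in $\delta$. Since $k_\times\to0$ at the transition, the conjectured law fails on every fixed momentum shell when the doping is small enough.

For the dopings used in Ref. [10], $\delta\simeq3\times10^{-4}$, the limiting form (31) gives $k_\times\simeq0.31$ for particles and $0.22$ for holes. The RPA curves leave the contact law near $|k|\simeq0.25$. This comparison is only indicative, since we do not know that the value of $t/U$ used there lies in the range of our proof.

The background can be eliminated without knowing $f_k$. By (19) and (30), the shell average of $n_k(2\delta)-2n_k(\delta)+n_k^{\rm MI}$ is asymptotic to that of $2ZC_{\rm univ}(\delta)/\mathcal V|k|^4$ for $k_*\ll|k|\ll1$.

## III. Hard-core bosons

For hard-core bosons there are no defects, $\mathcal U=1$ and $v=v_3=0$. The results of Sec. II C apply directly, with $m^*=1/2t$ and $a^*=1/8\pi A$. Near the vacuum, $b_x=\psi_x$, so that $Z=1$ and $f_k=0$. Near unit filling, $b_x=\psi_x^\dagger$, and the commutator $[\psi_x,\psi_y^\dagger]=\delta_{x,y}(1-2n_x)$ gives the identity

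$$
n_k-n_k^{\rm MI}=-2\delta+\bar n_{-k}. \tag{32}
$$

Hence $Z=1$ and $f_k=-2$, in agreement with (25) and with the limit $t/U\to0$ of (29).

In Ref. [10], the singular part of the hard-core distribution near unit filling is defined by subtracting $\mu/6t$ instead of $n_k^{\rm MI}=1$. In the RPA, $\mu/6t=1-2\delta$, so this definition removes exactly the background in (32). The wide tail found there is consistent with (30), but it is not a property of $n_k-n_k^{\rm MI}$.

## IV. Conclusion

We have proved a Tan relation at the density-driven Mott transition of the Bose-Hubbard model. The contact obtained from the pressure, multiplied by the quasi-particle weight, sets the $1/|k|^4$ tail on all scales between the healing length and the lattice spacing. Each quasi-particle also changes the momentum distribution of the surrounding insulator. This effect is of order $\delta$, whereas the contact is of order $\delta^2$, and it must be subtracted to observe the tail beyond $|k|\sim\delta^{1/4}$.

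The proof requires $t/U$ to lie below a threshold that we have not evaluated, and it controls shell averages of $n_k$ rather than its value at a single momentum. It neither assumes nor establishes condensation. It does not determine the Lee-Huang-Yang coefficient or the shape of $n_k$ for $|k|\lesssim k_*$.

## Appendix A: Unitary transformation

We use the operator decomposition and the quadratically convergent iteration of Ref. [18], where the ground state of a spin system is decoupled. Here the hopping is unbounded, and the one- and two-quasi-particle states must be decoupled as well.

### 1. Norms

Call a site excited if $q_x\ne0$. A *term* is an operator $X$ together with sets $I,J\subset Y$, where $Y$ is called its label. The operator acts on $I\cup J$. It vanishes unless the excited sites of $I\cup J$ are those of $I$, and it produces states in which they are those of $J$.

An *interaction* is a translation-invariant sum of number-conserving terms, one for each $(Y,I,J)$. We define

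$$
\|W\|_{\kappa,j}=\mathcal V^{-1}\sum_{\rm terms}|Y|^je^{\kappa|Y|}\|X\|_* , \tag{A1}
$$

and denote by $\|W\|'_{\kappa,j}$ the same sum with the operator norm. The index $j=0$ is omitted. Both $T$ and $O_r$ are interactions with labels of at most two sites, and their norms $\|\cdot\|_\kappa$ are bounded uniformly in $r$.

The product of two terms $X,X'$ receives the label $Y\cup Y'$. It is again a term, except for possible factors $|0\rangle\langle0|$ on sites of $Y\cap Y'$. We write each such factor as $1-(1-|0\rangle\langle0|)$. For either order of the product, this gives at most $2^{|Y\cap Y'|}$ terms, each with $\|\cdot\|_*\le(1+p)^{|Y\cap Y'|}\|X\|_*\|X'\|$.

These factors are compensated by the weight in (A1) if $\kappa\ge\kappa_*\equiv\ln(2p+2)$, which we always require. Only overlapping labels contribute to a commutator, so

$$
\|[W,S]\|_\kappa\le2\|W\|_{\kappa,1}\|S\|'_{\kappa,1},\qquad\frac1{n!}\|{\rm ad}_S^nW\|_{\kappa-\eta}\le\Big(\frac{2\|S\|'_{\kappa,1}}\eta\Big)^n\|W\|_\kappa . \tag{A2}
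$$

The second bound follows from the first by using $|Y|\le(n/e\eta)e^{\eta|Y|/n}$ at each step. Both remain valid when $W$ is a sum of terms around one site, such as $\psi_0$, if we drop $\mathcal V^{-1}$ from its norm.

### 2. Linearized equation

For a term with $|I|\le2$, let $X^+$ be the part of $X$ that maps $|1_I\rangle$, the state with a quasi-particle on each site of $I$, to states containing a defect. For $|I|>2$, let $X^+=0$. We set $X^-=[(X^\dagger)^+]^\dagger$ and $X^0=X-X^+-X^-$, and extend this notation to interactions term by term. Then $X^0$ commutes with $\Pi_Y$, $\|X^0\|_*\le3\|X\|_*$, and $\|X^\pm\|\le(3+p|Y|)\|X\|_*$.

Let $B=B^0$ and $W$ be Hermitian interactions, with $\gamma\|B\|_{\kappa,2}$ small. We look for $S=S^+-S^{+\dagger}$ such that

$$
W'=W+[H_0+B,S]\quad\text{satisfies}\quad W'=W'^0 . \tag{A3}
$$

A term of $S^+$ has the form $|\varphi\rangle\langle1_I|$, where $\varphi$ has $Q\le2$ and contains a defect. On such states, $H_0\ge U$ and $|J|\le\sum_xq_x^2=2H_0/U+Q\le4H_0/U$. By the Cauchy-Schwarz inequality,

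$$
(|I|+|J|)\|\varphi\|+\sum_{x\in J}\|q_x\varphi\|\lesssim\gamma\|H_0\varphi\| . \tag{A4}
$$

Now let $X$ be a term of $B$ with label $Y'$. The $+$ parts of its products with a term of $S$ are found by applying these products to states in the range of $\Pi$. They vanish for $S^{+\dagger}$, which annihilates that range while $X$ preserves it. For $|\varphi\rangle\langle1_I|$, each has operator norm at most

$$
\|X\|_*\Big[(3+p|Y'|)\|\varphi\|+\sum_{x\in J\cap Y'}\|q_x\varphi\|\Big].
$$

Only labels $Y'$ that meet $I\cup J$ contribute to the commutator. Let $R=[H_0,S^+]$, whose terms are $|H_0\varphi\rangle\langle1_I|$. Summing over $X$ and using (A4) gives $\|[B,S]^+\|'_\kappa\lesssim\gamma\|B\|_{\kappa,2}\|R\|'_\kappa$, with no loss in $\kappa$.

Equation (A3) reads $R=-W^+-[B,S]^+$, and is therefore solved by a convergent Neumann series. For $0<\eta\le1$, each power of $|Y|$ costs a factor $1/\eta$ when $\kappa$ is lowered by a fraction of $\eta$. Hence

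$$
\|S\|'_{\kappa-\eta,1}\lesssim\gamma\eta^{-2}\|W\|_\kappa,\qquad\|W'-W^0\|_{\kappa-\eta}\lesssim\gamma\eta^{-2}\|B\|_{\kappa,2}\|W\|_\kappa . \tag{A5}
$$

### 3. Iteration

Start from $B_0=0$ and $W_0=T$. Given $B_j$ and $W_j$, solve (A3) for $S_j$ and set $B_{j+1}=B_j+W_j'$. Differentiating $e^{-sS_j}[H_0+B_j+sW_j+(1-s)W_j']e^{sS_j}$ with respect to $s$ shows that

$$
\begin{gathered}
e^{-S_j}(H_0+B_j+W_j)e^{S_j}=H_0+B_{j+1}+W_{j+1},\\
W_{j+1}=\int_0^1ds\,e^{-sS_j}\,[sW_j+(1-s)W_j',S_j]\,e^{sS_j}.
\end{gathered} \tag{A6}
$$

Take $\eta_j=2^{-j}/6$, $\kappa_0=\kappa_*+2$ and $\kappa_{j+1}=\kappa_j-3\eta_j>\kappa_*+1$, and let $\omega_j=\|W_j\|_{\kappa_j}$. As long as $\gamma\|B_j\|_{\kappa_j,2}$ and $\gamma\eta_j^{-3}\omega_j$ are small, (A2) and (A5) give

$$
\omega_{j+1}\lesssim\gamma\eta_j^{-5}\omega_j^2,\qquad\|B_{j+1}\|_{\kappa_{j+1},2}\lesssim\sum_{i\le j}\eta_i^{-4}\omega_i . \tag{A7}
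$$

By induction, $\omega_j\le32^{-j}(C\gamma)^{2^j-1}\omega_0$ for some constant $C$, and both smallness conditions persist for small $\gamma$.

We set $\mathcal U=e^{S_0}e^{S_1}\cdots$. At fixed particle number all operators are finite matrices, so no domain question arises. Every step preserves reality and the lattice symmetries. Since $W_0'=T^0$ and $\kappa_*>1$, this proves (a).

Conjugating $\psi_0$ and $O_r$ successively by the $e^{S_j}$ lowers $\kappa$ from $\kappa_*+1$ by $\sum_j\eta_j=1/3$, according to (A2). This proves (b). Solving (A3) for $W=\mathcal U^\dagger O_r\mathcal U$ with $\eta=1/2$ proves (c). The diameter bound holds because each label is obtained from one pair $\{x,x+r\}$ by attaching connected sets.

A term with label $Y$ is built only from terms whose labels lie in $Y$. It is thus independent of the lattice size once the side is large compared with $|Y|+|r|$. Together with the uniform bounds, this shows that all kernels converge when $\mathcal V\to\infty$.

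Finally, $S_0\Pi=-H_0^{-1}(1-\Pi)T\Pi$ and $\Pi W_j'\Pi=\Pi W_j\Pi$, while $W_1=\frac12[T+T^0,S_0]+O(\gamma^2)$. Therefore

$$
\begin{aligned}
\Pi B\Pi&=\Pi\big[T-TH_0^{-1}(1-\Pi)T+O(\gamma^2)\big]\Pi,\\
\mathcal U^\dagger X\mathcal U&=X+[X,S_0]+O(\gamma^2)\qquad(X=\psi_0\text{ or }O_r),
\end{aligned} \tag{A8}
$$

with remainders measured in the above norms.

## Appendix B: Lower bound and quasi-particle correlations

We regard the hard-core state as a state of canonical bosons $a_x$ with occupancies 0 and 1. The normal-ordered correlation functions of $a$ and $b$ then agree. We add an auxiliary boson field $d_x$ in its vacuum, and denote by $\Psi$ a purification of the total state.

Let $\Lambda=M\sqrt\rho\le1/2$. The constant $M\ge1$ is fixed at the end, and until then no implied constant depends on it. The superscripts $<$ and $>$ denote restriction to $|k|\le\Lambda$ and $|k|>\Lambda$. We define

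$$
\lambda_x=\int_{|k|\le\Lambda}e^{ik\cdot x},\quad\lambda=\lambda_0\sim\Lambda^3,\quad\sigma=\int_k\min\Big(1,\frac{k^2}{\Lambda^2}\Big)\bar n_k,\quad\mathcal E=\rho(\sigma+\lambda). \tag{B1}
$$

We will often use $\rho^3+\rho^2\Lambda+\rho^2\sigma/\Lambda^2\lesssim\mathcal E$.

### 1. Classical pair field

The operators $z_x=a_x^<+d_x^{<\dagger}$ and their adjoints $\bar z_x$ commute with each other and with $a^>$ and $a^{>\dagger}$. This is the standard way to realize coherent-state amplitudes as commuting observables [21]; for coherent-state treatments of the soft modes of a Bose gas, see Ref. [22]. We introduce

$$
\Theta_x=\rho F(z_x),\qquad F(z)=\frac{z^2}{|z|^2+\lambda},\qquad\theta=\|\Theta_0\Psi\|^2\le\rho^2 . \tag{B2}
$$

One has $\|(z_x-z_0)\Psi\|^2=\int_{|k|\le\Lambda}|e^{ik\cdot x}-1|^2(\bar n_k+1)$ and $|\nabla F|\lesssim\lambda^{-1/2}$. Hence

$$
\|(z_x-z_0)\Psi\|^2\le x^2\Lambda^2(\sigma+\lambda),\qquad\|(\Theta_x-\Theta_0)\Psi\|^2\lesssim\min(\rho^2,x^2\Lambda\mathcal E). \tag{B3}
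$$

Since $a_y^{<\dagger}=\bar z_y-d_y^<$ and $d_y\Psi=0$, a smooth function $\varphi$ with bounded derivatives obeys

$$
a_y^{<\dagger}\varphi(z_0)\Psi=(\bar z_y-\lambda_y\partial)\varphi(z_0)\Psi,\qquad\partial=\partial/\partial z . \tag{B4}
$$

For bounded functions $\varphi_x$ of the $z$'s, normal ordering gives

$$
\Big\|\sum_xa_x^{>\dagger}\varphi_x\Psi\Big\|^2\le\sum_x\|\varphi_x\Psi\|^2+\Big\|\sum_x\bar\varphi_xa_x^>\Psi\Big\|^2 , \tag{B5}
$$

because $[a_x^>,a_y^{>\dagger}]$ is the kernel of a projector.

The main property of $\Theta$ is

$$
{\rm Re}\,\langle(a_0a_r-a_0^>a_r^>)\Psi,\Theta_0\Psi\rangle=\rho^2+O\big((1+r^2)\mathcal E\big). \tag{B6}
$$

To prove it, write $a_0a_r-a_0^>a_r^>=a_0^<a_r+a_0^>a_r^<$. By (B4), $a_0^{<\dagger}\Theta_0\Psi=\rho[z_0+F_1(z_0)]\Psi$ with $F_1=(\bar z-\lambda\partial)F-z$. This function satisfies $|F_1|\lesssim\lambda(|z|^2+\lambda)^{-1/2}$ and $|\partial F_1|\lesssim1$. The part $a_0^<a_r$ thus contributes $\rho$ times the sum of three terms, for which

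$$
\begin{aligned}
{\rm Re}\langle a_r\Psi,z_0\Psi\rangle&=\int_{|k|\le\Lambda}\cos(k\cdot r)\,\bar n_k=\rho+O\big((1+r^2)\sigma\big),\\
|\langle a_r^>\Psi,F_1\Psi\rangle|&\lesssim\sqrt{\sigma\lambda},\\
|\langle a_r^<\Psi,F_1\Psi\rangle|&=|\langle\Psi,(\bar z_r-\lambda_r\partial)F_1\Psi\rangle|\lesssim\lambda+\sqrt\lambda\,\|(z_r-z_0)\Psi\| .
\end{aligned}
$$

The part $a_0^>a_r^<$ contributes $\rho\langle a_0^>\Psi,a_r^{<\dagger}F(z_0)\Psi\rangle$. By (B4), the second vector differs from $z_0\Psi$ by a vector of norm $\lesssim\sqrt\lambda+\|(z_r-z_0)\Psi\|$. Moreover $\|a_0^>\Psi\|^2\le\sigma$, and $\langle a_0^>\Psi,z_0\Psi\rangle=0$ by translation invariance. Equation (B6) now follows from (B3).

### 2. Kinetic energy

Let $\beta_x=a_x^{>\dagger}\Theta_x\Psi$, and define $\beta_k=\mathcal V^{-1/2}\sum_xe^{-ik\cdot x}\beta_x$, as for $a_k$. By (B5) and Parseval's identity,

$$
\|\beta_k\|^2\le\theta+\mathcal X_k,\qquad\mathcal X_k=\frac1{\mathcal V}\Big\|\sum_xe^{ik\cdot x}\bar\Theta_xa_x^>\Psi\Big\|^2,\qquad\int_k\mathcal X_k\le\rho^2\sigma . \tag{B7}
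$$

Consider the nonnegative quantity

$$
\Sigma=\int_k\epsilon_k\,\|a_k\Psi-w_k^>\beta_k\|^2 . \tag{B8}
$$

Since $-2\epsilon_kw_k=s_k$, the cross term in the square is $\sum_rs(r)\,{\rm Re}\langle a_0^>a_r^>\Psi,\Theta_0\Psi\rangle$. Using (B6), (B7) and $\epsilon_k(w_k^>)^2\lesssim\Lambda^{-2}$, we obtain

$$
K\ge\Sigma+g\rho^2-\sum_{r\ne0}s(r)\,{\rm Re}\langle a_0a_r\Psi,\Theta_0\Psi\rangle-\theta\int_k\epsilon_kw_k^2-O(\mathcal E). \tag{B9}
$$

The term $r=0$ is absent because $a_0^2\Psi=0$.

### 3. Pairs and triples

Fix $r\ne0$ and let $u(y)=w^>(y-r)-w^>(y)$ and $a(u)=\sum_yu(y)a_y$. The Fourier transform $u_k$ vanishes for $|k|\le\Lambda$ and obeys $|u_k|\lesssim|r|/|k|$. Hence $\|u\|^2\lesssim r^2$ and $\|a(u)\Psi\|^2\lesssim r^2\sigma/\Lambda^2$. We claim that

$$
\Phi=(a_r-a_0)\Psi-a^\dagger(u)\Theta_0\Psi\quad\text{satisfies}\quad\|\Phi\|^2\lesssim r^2(\Sigma+\mathcal E). \tag{B10}
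$$

By translation invariance and $|e^{ik\cdot r}-1|^2\lesssim r^2\epsilon_k$, the vector $(a_r-a_0)\Psi-\sum_yu(y)\beta_y$ has squared norm $\lesssim r^2\Sigma$. Its difference from $\Phi$ is controlled by (B5) with $\varphi_y=u(y)(\Theta_y-\Theta_0)$. The last term of (B5) is $\lesssim r^2\rho^2\sigma/\Lambda^2$, by (B7) and the bound on $a(u)\Psi$.

For the other term, we split $u=u'+u''$ with a smooth cutoff, so that $u'_k$ is supported in $\Lambda<|k|<2\Lambda$ and $u''_k$ is smooth. Then $\|u'\|^2\lesssim r^2\Lambda$. Also $|\nabla u''_k|\lesssim|r|/k^2$ on its support, which gives $\sum_yy^2u''(y)^2\lesssim r^2/\Lambda$. By (B3), this term is $\lesssim r^2(\rho^2\Lambda+\mathcal E)$, and (B10) follows.

Now let $\Xi_r=[a_0a_r-\phi(r)\Theta_0]\Psi$. Applying $a_0$ to $\Phi$ gives

$$
\Xi_r=a_0\Phi+[u(0)-\phi(r)]\Theta_0\Psi+a^\dagger(u)a_0\Theta_0\Psi . \tag{B11}
$$

Here $u(0)=\phi(r)+O(\Lambda)$. The commutator $[a_y,\Theta_0]=\rho\lambda_y\,\partial F/\partial\bar z$ is a function of $z_0$ bounded by $O(\rho\sqrt\lambda)$. In particular, $\|a_y\Theta_0\Psi\|^2\lesssim\mathcal E$ for every $y$.

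Because $a(u)\Psi$ has no double occupancy, $\|a^\dagger(u)a_0\Psi\|^2\le\rho\|u\|^2+\|a(u)\Psi\|^2$. Moving $a_0$ through $\Theta_0$, we conclude that the last two terms in (B11) have squared norm $\lesssim r^2\mathcal E$.

We take the scalar product of (B11) with $\Xi_r$. The term $\langle a_0^\dagger\Xi_r,\Phi\rangle$ is controlled by $\|a_0^\dagger\Xi_r\|\le\|\Xi_r\|+\|a_0\Xi_r\|$ and $a_0\Xi_r=-\phi(r)a_0\Theta_0\Psi$. This proves

$$
\|\Xi_r\|^2\lesssim r^2(\Sigma+\mathcal E). \tag{B12}
$$

For a third site $y$, we write

$$
\|a_ya_0a_r\Psi\|^2=\langle a_y^\dagger a_ya_0a_r\Psi,\Xi_r\rangle+\phi(r)\langle a_ya_0a_r\Psi,a_y\Theta_0\Psi\rangle .
$$

The hard-core constraint gives $\|a_y^\dagger a_ya_0a_r\Psi\|=\|a_ya_0a_r\Psi\|$. Hence $\|a_ya_0a_r\Psi\|^2\lesssim r^2(\Sigma+\mathcal E)$, and $V_3\lesssim\gamma(\Sigma+\mathcal E)$.

In $V_2$ we substitute $a_0a_r\Psi=\phi(r)\Theta_0\Psi+\Xi_r$ and its translates. The terms quadratic in $\Xi$ sum to $O(\gamma(\Sigma+\mathcal E))$. In the other terms, interchanging $\Theta_x$ and $\Theta_0$ costs $\lesssim(\rho+\|\Xi\|)\|(\Theta_x-\Theta_0)\Psi\|\lesssim\|\Xi\|^2+(1+x^2)\mathcal E$, by (B3). Summing against $v$ and using (11), we find

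$$
V_2=\sum_{r\ne0}s(r)\,{\rm Re}\langle a_0a_r\Psi,\Theta_0\Psi\rangle-\frac\theta2\sum_{r,r'}\phi(r)\bar v(r,r')\phi(r')+O(\gamma\Sigma+\mathcal E). \tag{B13}
$$

### 4. Proof of Eqs. (14) and (15)

The sums containing $a_0a_r\Psi$ cancel between (B9) and (B13). With (12), we are left with

$$
K+V_2-V_3\ge g\rho^2-\frac g2\theta+[1-O(\gamma)]\Sigma-O(\mathcal E). \tag{B14}
$$

On the other hand, $\bar n_k\le2\|a_k\Psi-w_k^>\beta_k\|^2+2(w_k^>)^2\|\beta_k\|^2$ and (B7) imply

$$
\sigma\lesssim\frac\Sigma{\Lambda^2}+\frac{\rho^2}\Lambda+\frac{\sigma}{M^4}.
$$

For large $M$, this gives $\mathcal E\lesssim\Sigma/M^2+M^3\rho^{5/2}$. We now fix $M$ large enough that, for small $\gamma$, (B14) becomes

$$
K+V_2-V_3\ge\frac g2\rho^2+\frac g2(\rho^2-\theta)+\frac\Sigma2-O(\rho^{5/2}). \tag{B15}
$$

This proves (14).

Suppose that the left-hand side is at most $g\rho^2/2+O(\rho^{5/2})$. Then $\Sigma$, $\rho^2-\theta$ and $\mathcal E$ are all $O(\rho^{5/2})$, and (B12) gives the second estimate in (15). Since $\|u\|^2=2\Delta_0(r)+O(r^2\Lambda)$, we also have

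$$
\|a^\dagger(u)\Theta_0\Psi\|^2=\theta\|u\|^2+\|\Theta_0a(u)\Psi\|^2=2\rho^2\Delta_0(r)+O(r^2\rho^{5/2}).
$$

The first estimate in (15) follows from (B10), because $2\Delta(r)=\|(a_r-a_0)\Psi\|^2$ and $\Delta_0(r)\lesssim|r|$.

## Appendix C: Trial state

We start from a Gaussian state, as in Refs. [17,23], and then remove multiple occupancies. Let $\rho_0=\nu/g$ and $\Lambda=\sqrt{\rho_0}$. Write $a_x=\sqrt{\rho_0}+a_x'$, and let $\Psi$ be the squeezed state with

$$
\langle a_k'a_{-k}'\rangle=\rho_0w_k^>,\qquad n_k'(1+n_k')=(\rho_0w_k^>)^2,\qquad n_k'=\langle a_k'^\dagger a_k'\rangle . \tag{C1}
$$

Then $\int_kn_k'\lesssim\rho_0^{3/2}$ and $\langle a_xa_y\rangle=\rho_0\phi(x-y)+O(\rho_0^{3/2})$. By Wick's theorem, normal-ordered six-point functions are $O(\rho_0^3)$, and

$$
\langle a_x^\dagger a_y^\dagger a_{x'}a_{y'}\rangle=\rho_0^2\,\phi(x-y)\phi(x'-y')+O(\rho_0^{5/2}) \tag{C2}
$$

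for arbitrary sites. Since $\phi(0)=0$, the right-hand side is $O(\rho_0^{5/2})$ when $x'=y'$.

We now reset every site with two or more bosons to the empty state. The result is a translation-invariant hard-core state. Its normal-ordered correlation functions are those of $b_x=|0\rangle\langle1|_x$ in $\Psi$.

On each site, $b=a-a^\dagger a^2+\mathcal R$ with $\mathcal R^\dagger\mathcal R\le a^{\dagger3}a^3$. We have

$$
\|(a_r-a_0)\Psi\|\lesssim|r|\rho_0,\qquad\|\mathcal R\Psi\|\lesssim\rho_0^{3/2},\qquad\|a^\dagger a^2\Psi\|^2\lesssim\rho_0^{5/2}.
$$

Moreover, $\langle(a_r-a_0)\Psi,a_x^\dagger a_x^2\Psi\rangle=O(\rho_0^{5/2})$ by (C2). Hence

$$
\|(b_r-b_0)\Psi\|^2=\|(a_r-a_0)\Psi\|^2+O(|r|\rho_0^{5/2}).
$$

The dispersion $\epsilon_k$ is a sum of functions $1-\cos k\cdot r$ with exponentially decaying coefficients. Therefore $K\le\rho_0^2\int_k\epsilon_kw_k^2+O(\rho_0^{5/2})$.

For $x\ne y$, and with $n_x=a_x^\dagger a_x$ here,

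$$
\|(a_xa_y-b_xb_y)\Psi\|^2\le\langle n_xn_y(n_x+n_y-2)\rangle\lesssim\rho_0^3 .
$$

Thus (C2) also holds for the $b$'s, and $V_2=\frac12\rho_0^2\sum\phi\bar v\phi+O(\rho_0^{5/2})$. Finally, $V_3\lesssim\rho_0^3$ and $\rho\ge\langle n_0\rangle-\langle n_0(n_0-1)\rangle\ge\rho_0-O(\rho_0^{5/2})$. With (12), we obtain

$$
K+V_2+V_3-\nu\rho\le\frac g2\rho_0^2-\nu\rho_0+O(\rho_0^{5/2}),
$$

which is Eq. (16).
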